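\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\M}{\operatorname{M}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\s}{\mathsf{s}}

\begin{document}

\title{A Root Theorem for the Ten Symmetry Classes of Lozenge Tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lai proved that shuffling the dents of a centrally symmetric doubly-dented hexagon changes the number of centrally symmetric tilings by the square root of the factor by which it changes the number of all tilings. We prove an asymptotic law of this kind for all of Stanley's ten symmetry classes. When the tilings of a large regular hexagon are perturbed by polynomial weights, the centered generating function of the tilings invariant under a group $G$ behaves as the $|G|$-th root of that of all tilings. Consequently, the height function of a random plane partition in each of the ten classes has Gaussian free field fluctuations, with covariance given by the method of images. This includes the totally symmetric and the totally symmetric self-complementary plane partitions.
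\end{abstract}

\maketitle

\section{Introduction}

Lozenge tilings of a hexagon correspond to plane partitions in a box, and MacMahon \cite{Mac} counted them by a product. The symmetry group of a regular hexagon has ten subgroups $G$ up to conjugacy. The $G$-invariant tilings form the ten symmetry classes of Stanley \cite{Stanley}, and each class has its own product formula; see \cite{And,And2,Kup,Stem}.

A direct relation between symmetric and unrestricted tilings was found by Ciucu \cite{Ciu} and extended by Lai \cite{Lai}. Write $\M(R)$ for the number of tilings of a region $R$, and $\M_c(R)$ for the number of centrally symmetric ones. Lai's Shuffling Theorem gives
\begin{equation}\label{lai}
\frac{\M_c(R)}{\M_c(R')}=\sqrt{\frac{\M(R)}{\M(R')}}
\end{equation}
whenever $R$ and $R'$ are centrally symmetric doubly-dented hexagons that differ by a shuffling of dents. Shufflings are very special perturbations. One may ask whether the square root persists for general perturbations, and what replaces it in the other classes. We answer both questions asymptotically, for weights given by an arbitrary polynomial potential. The answer determines the global fluctuations of a random tiling in every class.

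Let $H_n$ be the regular hexagon of side $n$, centered at the origin, with a horizontal north side. Throughout, $n$ is even. View a tiling $T$ as a stack of unit cubes, and let $\hgt_T(v)$ be the number of cubes whose centers project to the lattice point $v$. For a real polynomial $\phi$ on the plane put
\[
X_\phi(T)=\frac{\sqrt3}{2n^2}\sum_{v}\phi(v/n)\hgt_T(v).
\]
For a symmetry $g$ of $H_n$, let $\chi(g)=1$ if $g$ is a rotation by a multiple of $120^\circ$ or a reflection in a long diagonal. Let $\chi(g)=-1$ otherwise, that is, if $g$ involves complementation. Then $\hgt_{gT}(gv)-\chi(g)\hgt_T(v)$ does not depend on $T$. Define
\[
\M_G(\lambda)=\sum_{T\text{ $G$-invariant}}e^{\lambda X_\phi(T)/|G|},
\]
and write $\M(\lambda)$ when $G$ is trivial. The factor $1/|G|$ amounts to weighting one fundamental domain.

For two sequences of power series in $\lambda$ with nonzero constant terms, we write $A\approx B$ if, for every $k\ge2$, the coefficient of $\lambda^k$ in $\log A-\log B$ tends to $0$ as $n\to\infty$. This relation ignores factors of the form $Ce^{c\lambda}$, which only normalize and center.

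Let $\mathbb D$ be the disk inscribed in $H_1$. Lift $u\in\mathbb D$ vertically to the two points $u^\pm$ of the sphere with equator $\partial\mathbb D$, and set
\[
C(u,v)=\frac1{2\pi^2}\log\frac{|u^+-v^-|}{|u^+-v^+|},\qquad
\cQ(\phi)=\int_{\mathbb D}\int_{\mathbb D}\phi(u)\phi(v)C(u,v)\,du\,dv .
\]
Thus $\pi C$ is the Dirichlet Green function of the hemisphere.

\begin{thm}[Root Theorem]\label{main}
Let $G$ be any group of symmetries of the regular hexagon. Let $\phi$ be a real polynomial with $\phi\circ g=\chi(g)\phi$ for all $g\in G$. Then
\begin{equation}\label{maineq}
\frac{\M_G(\lambda)}{\M_G(0)}\approx\left(\frac{\M(\lambda)}{\M(0)}\right)^{1/|G|}\approx\exp\left(\frac{\lambda^2\cQ(\phi)}{2|G|}\right).
\end{equation}
\end{thm}

For unrestricted tilings, Gaussian free field fluctuations are due to Petrov \cite{Pet}, with other proofs by Bufetov--Gorin \cite{BG} and Duits \cite{Dui}. Recent work treats polygons \cite{Hua} and gluings of trapezoids \cite{BGG}. Less is known for the symmetry classes. Panova \cite{Pan} found the limit shape of symmetric plane partitions. For totally symmetric self-complementary plane partitions, Ayyer and Chhita \cite{AC} computed the inverse Kasteleyn matrix, and an extremal edge statistic is analyzed in \cite{ACJ}. A free field with a free boundary was obtained for a model on the square lattice in \cite{BLQ}. We know of no earlier determination of the height fluctuations in the nine nontrivial classes. The five classes containing the $120^\circ$ rotation are the main difficulty, since their fundamental domains do not split into the trapezoids counted by Schur functions.

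Our proof encodes the weights by one formal differential operator. It then writes every $\M_G(\lambda)$, or its square, as an average over an orthogonal polynomial ensemble. We use the method of recurrence coefficients of Breuer and Duits \cite{BD}, and Okada's reduction of sums of minors to determinants \cite{Oka}. The determinants for the cyclic classes are weighted forms of those in \cite{And,CEKZ}, whose relation to orthogonal polynomials was exploited by Rosengren \cite{Ros}. The operator view of the Kasteleyn matrix in Case 2 of the proof is inspired by Kuperberg \cite{Kup2} and Okounkov \cite{Oko}.

Section 2 deduces the fluctuation theorem from Theorem \ref{main}. Section 3 develops the tools, and Section 4 proves Theorem \ref{main}.

\section{Height fluctuations in the ten symmetry classes}

\begin{thm}\label{gff}
Let $G$ be any group of symmetries of the regular hexagon, and let $T$ be a uniformly random $G$-invariant tiling of $H_n$. For real polynomials $\phi_1,\dots,\phi_m$, the variables $X_{\phi_i}(T)-\E X_{\phi_i}(T)$ converge jointly, in moments and in distribution, to a centered Gaussian vector with covariances
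\begin{equation}\label{images}
\int_{\mathbb D}\int_{\mathbb D}\phi_i(u)\phi_j(v)\sum_{g\in G}\chi(g)\,C(u,gv)\,du\,dv .
\end{equation}
\end{thm}

\begin{proof}
By linearity it suffices to treat one polynomial $\phi$. On $G$-invariant tilings, $X_\phi$ changes only by a constant when $\phi$ is replaced by $\phi_G=|G|^{-1}\sum_g\chi(g)\,\phi\circ g$. By \eqref{maineq}, the cumulants of $X_{\phi_G}$ of order at least three tend to $0$, and its variance tends to $|G|\cQ(\phi_G)$. This equals \eqref{images}, because $C(gu,gv)=C(u,v)$.
\end{proof}

On a fundamental domain, \eqref{images} is the covariance of a free field. The boundary condition is Dirichlet on the arctic circle and on the reflection axes with $\chi=-1$. It is Neumann on the reflection axes with $\chi=1$. For instance, totally symmetric self-complementary plane partitions give a $30^\circ$ sector with one side of each kind. For centrally symmetric tilings the kernel is $C(u,v)-C(u,-v)$.

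\begin{rmk}
We have $\cQ(1)=3/16$. So the volume of a random plane partition in a class without complementation has variance asymptotic to $|G|n^4/4$. For totally symmetric plane partitions this is $3n^4/2$, in agreement with the orbit-counting formula proved in \cite{KKZ}.
\end{rmk}

\section{Szeg\H o's theorem and other preliminary results}

We use the following form of the formula for a sum of minors \cite{Oka,Stem0}. Let $F$ be a matrix with $m$ rows, let $Q=(\operatorname{sgn}(b-a))_{a,b}$, and let $E$ be the all-ones matrix. Then the sum of the maximal minors of $F$ satisfies
\begin{equation}\label{okada}
\Big(\sum_J\det F_J\Big)^2=\det\big(F(Q+E)F^t\big).
\end{equation}
If $m$ is even, $E$ may be replaced by any multiple of itself. Indeed, the sum is the Pfaffian of $FQF^t$, bordered by the row sums of $F$ when $m$ is odd.

\subsection{Operators on polynomials}
Let $V=\mathbb C[y]$, and let $V_m$ consist of the polynomials of degree less than $m$. Put $\sigma f(y)=f(-y)$, and denote even and odd parts by superscripts $\pm$. We write $[\,\cdot\,]_+$ for the polynomial part of an expansion at infinity.

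Let $\W$ be the algebra of sequences of operators $\sum c_{ij}(n)\,y^i(\partial/n)^j$, where $\partial=d/dy$, the sum is over a fixed finite set, and the coefficients converge. Then $[\W,\W]\subseteq n^{-1}\W$. A formal series
\[
h=\exp\Big(\sum_{k\ge1}\lambda^kn^{1-k}b_k\Big),\qquad b_k\in\W,
\]
is called \emph{tame}. By the Baker--Campbell--Hausdorff formula, tame series form a group. It is closed under square roots. All statements about series are coefficientwise, so for a given coefficient only polynomials of degree at most $n+O(1)$ occur.

A \emph{frame} is a family of polynomials $e_j$ with $\deg e_j=n+j$, defined for each fixed $j\in\mathbb Z$ once $n$ is large. Let $\Pi$ be the projection onto $V_n$ that kills the $e_j$ with $j\ge0$. Suppose that an operator $a$ raises degrees by a bounded amount. Its entries $a_{ij}$ are defined by expanding $ae_j$ from the top degree downwards. We say that $a$ has \emph{symbol} $\sum_r\hat a_r\xi^r$ if $a_{ij}\to\hat a_{i-j}$ for all $i,j$.

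\begin{lem}\label{szego}
Let $b=\sum_{k\ge1}\lambda^kb_k$, where $b_1$ has symbol $\sum\hat b_r\xi^r$ and the other $b_k$ have symbol $0$. Then each coefficient of $\log\det(\Pi e^b|_{V_n})-\Tr(\Pi b)$ is a fixed polynomial in finitely many entries of the $b_k$. This series tends to $\frac{\lambda^2}2\sum_{r\ge1}r\hat b_r\hat b_{-r}$.
\end{lem}

\begin{proof}
Expanding the logarithm gives a linear combination of the differences
\[
\Tr(\Pi b^{i_1}\Pi b^{i_2}\cdots\Pi b^{i_l})-\Tr(\Pi b^{i_1+\dots+i_l}).
\]
Each is a sum over closed paths of indices that visit both $j<0$ and $j\ge0$. Upward steps are bounded, so these paths stay within a bounded distance of $0$. The limit is therefore the value for a banded Toeplitz matrix. That value is given by the strong Szeg\H o theorem, in the form proved in \cite{BD}.
\end{proof}

We need two settings, one for each case of Section 4:
\begin{equation}\label{S}
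\text{Case 1: } S=(\tfrac14-y^2)\partial+(2n-1)y,\qquad
\text{Case 2: } S=(\tfrac34+y^2)\partial+y .
\end{equation}
Put $\s=S/n\in\W$. Every $f\in V$, of degree less than $2n$ in Case 1, equals $P(\s)1$ for a unique polynomial $P$ of the same degree. We write $f\langle s\rangle=P(s)$. Since $\sigma\s=-\s\sigma$, we have $(\sigma f)\langle s\rangle=f\langle -s\rangle$.

Take variables $s_1,\dots,s_N$, with $N-n$ fixed, and put $p(s)=\prod(s-s_i)$ and $\mu_k=\frac1n\sum s_i^k$. Let $\cR$ be the ring of sequences of polynomials in $\mu_1,\mu_2,\dots$ that involve a fixed finite set of monomials and have convergent coefficients. Let $p_j$ be the polynomial part of $s^jp(s)$. For a fixed rational function $r(y)\neq0$, consider the frame
\begin{equation}\label{frame}
e_j=[\,r(y)\,p_{j+e}(\s)1\,]_+,
\end{equation}
where the integer $e$ is chosen so that $\deg e_j=n+j$. We call $\Psi_h=\det(\Pi h|_{V_n})$ a \emph{factor} of $h$.

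Suppose in addition that the $s_i$ come in opposite pairs, that $r$ is even or odd, and that $h$ commutes with $\sigma$. We then call $\Psi_h^\pm=\det(\Pi h|_{V_n^\pm})$ a \emph{half-factor}.

Factors arise as follows. If $n$ linear forms $\varphi_i$ are independent on $V_n$ and vanish on $\ker\Pi$, then
\begin{equation}\label{forms}
\det\big(\varphi_i(hy^j)\big)=\det\big(\varphi_i(y^j)\big)\,\Psi_h .
\end{equation}
Half-factors arise in the same way. The basic example is $\varphi_i(f)=f\langle s_i\rangle$, with $r=1$.

\begin{lem}\label{structure}
If $h$ is tame, then
\[
\log\Psi_h=\lambda n\Lambda_1^{(n)}+\sum_{k\ge2}\lambda^k\Lambda_k^{(n)},\qquad \Lambda_k^{(n)}\in\cR .
\]
The limits $\Lambda_k$ of these polynomials do not depend on $r$ or $N$, and $\Lambda_k=0$ for $k\ge3$. The same holds for a half-factor, with limits $\Lambda_k/2$.
\end{lem}

\begin{proof}
Call an operator \emph{good} if its entries lie in $\cR$ and it has a symbol. Good operators form an algebra on which the symbol is multiplicative. Suppose that the top diagonal of a good operator is free of the $\mu_k$ and has a nonzero limit. Then its inverse, taken modulo low degrees, is also good.

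First let $r=1$. Write $S=\epsilon(y^2-\beta^2)\partial+\gamma y$ with $\epsilon=\pm1$, and put $c=2\epsilon\beta$. Let $\mathsf T$ send $P(S)1$ to $P(S+c)1$. The operator $\s$ is good, with symbol $\xi$. The operator $\mathsf T$ is good because the Laurent coefficients at infinity of
\[
\frac{p(s+c/n)}{p(s)}=\prod_i\Big(1+\frac{c}{n(s-s_i)}\Big)
\]
lie in $\cR$.

The function $\zeta=(y-\beta)/(y+\beta)$ satisfies $S\zeta=\zeta(S+c)$. Also $(S\pm\beta\gamma)1=\gamma(y\pm\beta)$. Applying $P(S)$ to the identity $\zeta\cdot(y+\beta)=y-\beta$ therefore gives
\[
y(B_+-B_-)=\beta(B_++B_-),\qquad B_+=(\s+\beta\gamma/n)\mathsf T,\quad B_-=\s-\beta\gamma/n .
\]
The operator $B_+-B_-$ preserves the degree $m$ of a polynomial. It multiplies the leading coefficient by $2\beta(\gamma+\epsilon m)/n$, which tends to $2\beta$ in both cases when $m=n+O(1)$. Hence $y$ is good. So is $\partial/n=\epsilon(y^2-\beta^2)^{-1}(\s-\gamma y/n)$, and thus all of $\W$ is good.

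Multiplication by a general $r$ commutes with $y$, and conjugation by it changes $\partial/n$ by $r'/(nr)$. So $\W$ is good in every frame \eqref{frame}, with the same symbols.

For $a,b\in\W$,
\begin{equation}\label{comm}
\Tr(\Pi[a,b])=\Tr(\Pi a(1-\Pi)b)-\Tr(\Pi b(1-\Pi)a)
\end{equation}
is a finite sum of products of entries. Every $a\in\W$ has the form $n[\partial/n,\tilde a]$ with $\tilde a\in\W$. Hence $\frac1n\Tr(\Pi a)$ lies in $\cR$, and its limit is determined by the symbols. Lemma \ref{szego} now proves the statement about factors.

For half-factors we show, by induction on the total degree of $a$, that $\Tr(\Pi\sigma a)\in\cR$ whenever $a\in\W$ commutes with $\sigma$. This is clear for constants. Any other even monomial is $ga'$, where $g\in\{y,\partial/n\}$ and $a'$ is odd, and
\[
2\sigma ga'=[\sigma a',g]+\sigma[g,a'] .
\]
The first term is handled by \eqref{comm} and the second by induction. Thus the trace on $V_n^\pm$ is half the trace on $V_n$, up to an element of $\cR$. The Szeg\H o term is halved too, since the symbol of $b_1$ is now a series in $\xi^2$.
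\end{proof}

\subsection{Three kinds of ensembles}
In Case 1, let $\nu$ be the measure with mass $\binom{2n-1}{x}^2$ at $s=(x-n+\frac12)/n$. In Case 2, put $ns=3\sqrt3\,x$ and
\[
d\nu_\omega=\frac{3\sqrt3}{2}\cdot\frac{e^{-\pi x}+\omega e^{\pi x}}{\cosh 3\pi x}\,dx\qquad(x\in\mathbb R).
\]
We use the following normalized expectations $\E$ on symmetric polynomials, in which $\Delta$ is the Vandermonde product. They need not be positive.
\begin{itemize}
\item[(a)] There are $N$ points, with density $\Delta(s)^2$ with respect to $\nu$, or to $\nu_\omega$ with $\omega^3=1$. We denote the orthonormal polynomials of this measure by $\pi_m$.
\item[(b)] As in (a), but with an extra point $s_0$ and an extra factor $\prod_i(s_0-s_i)$. The variable $s_0$ is integrated by a linear form $\ell$ such that $\ell(\pi_{m+1})/\ell(\pi_m)\to1$ for $m=n+O(1)$.
\item[(c)] There are $n/2$ pairs $\pm s_i$ with $s_i>0$, and the density is $\Delta(s^2)^2$. The measure is $s\nu$ or $s^2\nu$ in Case 1, and $\nu_1$ or $s\nu_{-1}$ in Case 2.
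\end{itemize}

All the orthogonal polynomials involved are classical. In the notation of \cite[\S\S9.1, 9.2, 9.4, 9.5]{KLS}, they are as follows.
\begin{itemize}
\item The measure $\nu$ is the Hahn weight with $\alpha=\beta=-2n$.
\item The measure $s\nu$ is the Racah weight with $\alpha=\beta=-n$ and $\gamma=\delta=0$.
\item For $\omega^3=1$, $\nu_\omega$ is the continuous Hahn weight with parameters $(a,b,1-a,1-b)$, where $a\ne b$ lie in $\{\frac16,\frac12,\frac56\}$.
\item The measure $s\nu_{-1}$ is the Wilson weight with parameters $(\frac16,\frac12,\frac12,\frac56)$.
\end{itemize}
The other two measures in (c) give the odd or even polynomials of a measure in (a).

The explicit recurrences in \cite{KLS} show the following. The recurrence coefficients are bounded for the degrees $m\le n+O(1)$ in (a) and $m\le n/2+O(1)$ in (c). In (a), as $m/n\to\rho$, the off-diagonal coefficient tends to $\alpha(\rho)$ and the diagonal one tends to $0$, where
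\[
\alpha(\rho)=\tfrac14\sqrt{\rho(4-\rho)}\ \text{ in Case 1},\qquad \alpha(\rho)=\tfrac{3\sqrt3}4\rho\ \text{ in Case 2}.
\]
In (c), in the variable $s^2$ and as $2m/n\to\rho$, the two limits are $\alpha(\rho)^2$ and $2\alpha(\rho)^2$.

For a polynomial $v$, write $v(\alpha(1)(\xi+\xi^{-1}))=\sum v_r\xi^r$ and $\mathbb V(v)=\sum_{r\ge1}rv_r^2$. Let $\Sigma_v$ be the sum of $v$ over all the points.

\begin{lem}\label{gas}
In all three kinds, $\E\mu_k$ tends to the constant term $\mu_k^*$ of $\int_0^1\alpha(\rho)^k(\xi+\xi^{-1})^kd\rho$. The cumulants of $\Sigma_v$ of order at least three tend to $0$. Its variance tends to $\mathbb V(v)$ in \textup{(a)} and \textup{(b)}, and to $2\mathbb V(v^+)$ in \textup{(c)}. In \textup{(b)}, the powers of $s_0$ have bounded means, and all joint cumulants of order at least two that involve them tend to $0$.
\end{lem}

\begin{proof}
In (a), Andr\'eief's identity gives $\E e^{\lambda\Sigma_v}=\det(\Pi e^{\lambda v(\s)})$, where $\Pi$ projects onto the span of $\pi_0,\dots,\pi_{N-1}$. Apply Lemma \ref{szego} to the frame of orthonormal polynomials. The same argument works in (c), where the limiting variance is $4\sum_r rv_{2r}^2$.

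In (b), let $w$ be another polynomial. By Heine's formula, the expectation of $\exp\lambda(w(s_0)+\sum_{i\ge1}v(s_i))$ is the corresponding expectation in (a) multiplied by
\[
\ell(e^{\lambda w}\pi_N^\lambda)/\ell(\pi_N).
\]
Here $\pi_N^\lambda$ has the same leading term as $\pi_N$ and satisfies $\Pi e^{\lambda v}\pi_N^\lambda=0$. Solve this equation order by order in $\lambda$. At each order $\pi_N^\lambda$ involves finitely many $\pi_{N-j}$, and its coefficients tend to those of $\exp(-\lambda\sum_{r\ge1}v_r\xi^{-r})$. The multiplier therefore tends to $\exp\lambda\big(w(2\alpha(1))-\sum_{r\ge1}v_r\big)$. Its logarithm is linear in $\lambda$.
\end{proof}

For tame $h$, define $v_h(s)=\sum_k\frac{\partial\Lambda_1}{\partial\mu_k}(\mu^*)s^k$ and $g_h=\Lambda_2(\mu^*)$. Put
\[
q(h,h')=\tfrac12\mathbb V(v_h+v_{h'})+g_h+g_{h'} .
\]

\begin{prop}\label{key}
Let $h$ and $h'$ be tame.
\begin{itemize}
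\item[(i)] In \textup{(a)} and \textup{(b)}, $\E[\Psi_h\Psi_{h'}]\approx e^{\lambda^2q(h,h')}$. Each factor may or may not involve $s_0$.
\item[(ii)] In \textup{(c)}, any two half-factors satisfy $\E[\Psi_h^\pm\Psi_{h'}^\pm]\approx e^{\lambda^2q(h,h')/2}$.
\item[(iii)] In \textup{(c)}, $\E[\Psi_h]\approx e^{\lambda^2q(h,\sigma h\sigma)/2}$.
\end{itemize}
\end{prop}

\begin{proof}
By Lemma \ref{gas} and polarization, the variables $n(\mu_k-\E\mu_k)$ have Gaussian limiting moments. Expand the polynomials of Lemma \ref{structure} about $\E\mu$. Up to a deterministic multiple of $\lambda$, $\log\Psi_h$ is $\lambda\Sigma_{v_h}+\lambda^2g_h$ plus a polynomial in these variables whose coefficients tend to $0$. This proves (i).

Replacing $h$ by $\sigma h\sigma$ changes the signs of the $s_i$, and the odd $\mu_k^*$ vanish. Hence $v_{\sigma h\sigma}(s)=v_h(-s)$ and $g_{\sigma h\sigma}=g_h$. In (ii), $v_h$ and $v_{h'}$ are therefore even, and the coefficient of $\lambda^2$ is $\mathbb V(\frac12(v_h+v_{h'}))+\frac12(g_h+g_{h'})$. In (iii) it is $\mathbb V(v_h^+)+g_h$. Both equal $q/2$.
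\end{proof}

\subsection{Free boundaries}

\begin{lem}\label{free}
Let $J\subseteq[-n,n]\cap\mathbb Z$ be a random set whose law is proportional to the maximal minors $\det F_J\ge0$ of a matrix $F$. Let $o=\exp(\sum_k\lambda^kn^{1-k}a_k)$, where each $a_k$ is a real antisymmetric matrix indexed by $\mathbb Z$, of bounded bandwidth. Assume the following.
\begin{itemize}
\item On each side of the origin, the diagonals of $a_k$ are polynomials in $j/n$ with bounded degrees and coefficients.
\item The entries within bounded distance of the origin are $O(1/n)$.
\end{itemize}
Put $w(J)=\sum_{J'}\det o_{J',J}$. If a real random variable $X$, defined on the same finite probability space as $J$, satisfies $\E[e^{\lambda X}w(J)]\approx e^{\lambda^2q}$, then $\E e^{\lambda X}\approx e^{\lambda^2q}$.
\end{lem}

\begin{proof}
At a given order in $\lambda$, only the sites $|j|\le n+O(1)$ matter. So we may cut off $a=\log o$ smoothly beyond $2n$ and work in the fermionic Fock space of a finite interval. Let $\psi_j^*,\psi_j$ be the creation and annihilation operators, and put
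\[
\gamma_j=\psi_j^*+\psi_j,\quad \gamma_j'=\psi_j^*-\psi_j,\quad
\langle\Sigma|=\sum_J\langle J|,\quad \varepsilon_j=(-1)^{|J\cap(-\infty,j)|}.
\]
Then
\[
\langle\Sigma|\gamma_j'=\langle\Sigma|\gamma_{j+1},\qquad
\langle\Sigma|\gamma_{i_1}\cdots\gamma_{i_k}|J\rangle=\varepsilon_{i_1}\cdots\varepsilon_{i_k}\quad(i_1<\dots<i_k).
\]
Since $a$ is antisymmetric, $\sum a_{ij}\psi_i^*\psi_j$ is the sum of the commuting operators $\frac14\sum a_{ij}\gamma_i\gamma_j$ and $-\frac14\sum a_{ij}\gamma_i'\gamma_j'$. It follows that
\[
w(J)=\langle\Sigma|\exp\Big(\tfrac14\sum R_{ij}\gamma_i\gamma_j\Big)|J\rangle,\qquad
R=\log(e^{-\tilde a}e^{a}),\quad \tilde a_{ij}=a_{i-1,j-1}.
\]

The coefficient $R^{(1)}=a_1-\tilde a_1$ of $\lambda$ in $R$ has $O(n)$ nonzero entries, each $O(1/n)$. Every higher term of $R$ contains $a-\tilde a$, together with either a further factor $1/n$ or a commutator. A commutator of banded matrices with slowly varying diagonals gains a factor $1/n$. So the higher coefficients have entries $O(n^{-2})$, apart from boundedly many entries $O(1/n)$ near the origin. When the exponential is expanded, products of overlapping pairs $\gamma_i\gamma_j$ contribute $O(1/n)$. Hence, uniformly in $J$,
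\[
w(J)=e^{\lambda Z}+O(1/n),\qquad Z=\tfrac12\sum_{i<j}R^{(1)}_{ij}\varepsilon_i\varepsilon_j=O(1).
\]

Next we bound the variance of $Z$. The even part of $\langle\Sigma|$ is $\langle\emptyset|\exp(\sum_{i<j}\psi_j\psi_i)$, and the odd part is this covector times a linear form in the $\psi_j$. The vector $\sum_J\det F_J|J\rangle$ is a product of creation operators applied to $|\emptyset\rangle$. So Wick's theorem applies. For $i<j<k<l$ it gives
\[
\operatorname{Cov}(\varepsilon_i\varepsilon_j,\varepsilon_k\varepsilon_l)
=\E[\varepsilon_i\varepsilon_l]\,\E[\varepsilon_j\varepsilon_k]-\E[\varepsilon_i\varepsilon_k]\,\E[\varepsilon_j\varepsilon_l]
=-\langle\varepsilon_i\wedge\varepsilon_j,\varepsilon_k\wedge\varepsilon_l\rangle,
\]
where the scalar product is that of the exterior square of $L^2$. Only $O(n)$ pairs of terms of $Z$ overlap, so
\[
\operatorname{Var}Z=-\Big\|\tfrac12\sum_{i<j}R^{(1)}_{ij}\varepsilon_i\wedge\varepsilon_j\Big\|^2+O(1/n)\le O(1/n).
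\]

Consequently $w=e^{\lambda\E Z}(1+\sum_{k\ge1}\lambda^kr_k)$, where each $r_k$ is bounded and tends to $0$ in every $L^p$ with $p<\infty$. We may assume $\E X=0$. Then $\E[e^{\lambda X}(1+\sum\lambda^kr_k)]$ tends to $e^{\lambda^2q}$. For even $k$, H\"older's inequality applied to the coefficient of $\lambda^k$ shows that $\E X^k$ is bounded. All the terms containing some $r_j$ therefore tend to $0$.
\end{proof}

\section{Proof of the main theorem (Theorem \ref{main})}

We distinguish two cases, according to whether $G$ contains the $120^\circ$ rotation. In both, minors count non-intersecting paths by the Lindstr\"om--Gessel--Viennot lemma. Determinants of integrals are converted into ensembles by Andr\'eief's identity and \eqref{forms}.

\medskip
\textbf{Case 1. $G$ does not contain the $120^\circ$ rotation.}

We may assume $G\subseteq\{1,\kappa,\tau,\sigma\}$. Here $\kappa$ is the central symmetry, and $\tau$ and $\sigma$ are the reflections in the horizontal and vertical axes.

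The lozenges with horizontal sides form $n$ non-intersecting paths from the north side to the south side. Number the horizontal lattice lines by $k=-n,\dots,n$ from south to north. Along such a line, $\hgt_T$ equals, up to sign and a deterministic function, the number of paths to the left. Summation by parts gives
\[
X_\phi=\mathrm{const}+\frac1n\sum_k\sum_x\Phi(x/n,k/n),
\]
where $x$ runs over the abscissas at which the paths cross line $k$. Here $\Phi$ is a polynomial with convergent coefficients, and $\partial_x\Phi(x,t)\to\pm\frac{\sqrt3}2\phi(x,\frac{\sqrt3}2t)$. By averaging, we may assume that $\Phi$ is $G$-invariant.

For $k\ge0$, encode a function on the $2n-k$ unit segments of line $k$ by its generating polynomial in $z$. Write this polynomial as
\[
(1+z)^{2n-1-k}f(y),\qquad 2y=\frac{z-1}{z+1}.
\]
One step of a path multiplies the polynomial by $1+z$, so it leaves $f$ unchanged. The abscissa acts on $f$ as $S-ky$, and the reflection $\sigma$ acts as $f(y)\mapsto f(-y)$. The $n$ starting points give a basis of $V_n$. So the weighted paths in the upper half, with half weight on the axis, are described by
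\[
h=e^{\lambda\Phi_0/2}e^{\lambda\Phi_1}\cdots e^{\lambda\Phi_{n-1}},\qquad \Phi_k=\tfrac1n\Phi(\s-\tfrac kny,\tfrac kn).
\]
The coefficient of $\lambda^j$ in $\log h$ is a Riemann sum of iterated commutators of $j$ of the $\Phi_k$. Hence $h$ is tame. Let $h'$ be the analogous series for the lower half, reflected by $\tau$, and put $q=q(h,h')$.

On the axis, $f$ encodes the function $f\langle s\rangle\binom{2n-1}{x}$. The standard scalar product there is therefore $\langle f,g\rangle=\int f\langle s\rangle g\langle s\rangle\,d\nu$. Gluing the two halves and applying Proposition \ref{key}(i), we get
\[
\M(\lambda)\approx\det\big(\langle hy^i,h'y^j\rangle\big)_{i,j<n}\approx\E[\Psi_h\Psi_{h'}]\approx e^{\lambda^2q}.
\]

\begin{claim}\label{variance}
We have $q=\cQ(\phi)/2$.
\end{claim}

\begin{proof}
We compute the limiting variance of $X_\phi$ as in \cite{Dui}. The adjoint of $z$ is $z^{-1}$, so $y$ is skew-adjoint on polynomials of degree less than $2n-1$. Since $y$ raises degrees by one, it is tridiagonal in the basis $\pi_m$. Comparing leading coefficients with \eqref{S} gives
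\begin{equation}\label{ytri}
y\pi_m=\beta_{m+1}\pi_{m+1}-\beta_m\pi_{m-1},\qquad \beta_m\to\alpha=\alpha(1)=\tfrac{\sqrt3}4\quad(m=n+O(1)).
\end{equation}
By skew-adjointness, the rescaled abscissa on line $k=tn$ is represented by $x_t=\s-ty$ for negative $t$ as well. Its symbol is $\alpha((1-t)\xi+(1+t)\xi^{-1})$. At the point
\[
\xi=R_te^{i\vartheta},\qquad R_t=\sqrt{(1+t)/(1-t)},\qquad 0\le\vartheta\le\pi,
\]
this symbol equals $x=\frac{\sqrt3}2\sqrt{1-t^2}\cos\vartheta$. Thus $\xi$ is a stereographic coordinate of $u^+$, where $u=(x,\frac{\sqrt3}2t)\in\mathbb D$.

Let $f,g$ be polynomials and let $t\ge t'$. The covariance of $\sum f$ over the paths on line $tn$ and $\sum g$ over the paths on line $t'n$ is $\Tr(\Pi g(x_{t'})(1-\Pi)f(x_t))$, where $\Pi$ is the orthogonal projection onto $V_n$. Uniformly in $t$ and $t'$, it tends to
\[
\sum_{r\ge1}r\Big(\frac{R_{t'}}{R_t}\Big)^rf_rg_r,\qquad
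f_r=\frac1\pi\int_0^\pi f(x)\cos r\vartheta\,d\vartheta=\frac1{\pi r}\int f'(x)\sin r\vartheta\,dx,
\]
with $g_r$ defined in the same way on line $t'n$. Moreover,
\[
\frac1{\pi^2}\sum_{r\ge1}\frac1r\Big(\frac{R_{t'}}{R_t}\Big)^r\sin r\vartheta\sin r\vartheta'
=\frac1{2\pi^2}\log\left|\frac{\xi-\bar\xi'}{\xi-\xi'}\right|=C(u,u').
\]
Summing over the lines gives $\operatorname{Var}X_\phi\to\cQ(\phi)$.
\end{proof}

This proves \eqref{maineq} for the trivial group and every polynomial $\phi$. It remains to show that $\M_G(\lambda)\approx e^{\lambda^2q/|G|}$ for the other four groups.

\smallskip
\emph{$G=\langle\kappa\rangle$.} Here $h'=\sigma h\sigma$. An invariant tiling is determined by its upper half, whose paths end in a symmetric set $\{\pm s_i\}$. The Vandermonde product of this set is a constant multiple of $\Delta(s^2)^2\prod s_i$. So $\M_G(\lambda)\approx\E[\Psi_h]$ in ensemble (c) with measure $s\nu$. Apply Proposition \ref{key}(iii).

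\smallskip
\emph{$G=\langle\sigma\rangle$.} Both $h$ and $h'$ commute with $\sigma$. An invariant tiling is determined by the $n/2$ paths on the right, which avoid the vertical axis. By the reflection principle, their starting points span $V_n^-$. So $\M_G(\lambda)\approx\E[\Psi_h^-\Psi_{h'}^-]$ in ensemble (c) with measure $s^2\nu$. Apply Proposition \ref{key}(ii).

\smallskip
\emph{$G=\langle\sigma,\tau\rangle$.} Now $h'=h$, and the $n/2$ paths end freely on the right half of the axis. The matrix $Q+E$ acts on generating polynomials as $(z+1)/(z-1)$, expanded in powers of $1/z$. So it sends $yg$ to $g/2$. By \eqref{okada}, $\M_G(\lambda)^2$ is a constant multiple of
\[
\det\Big(\int_{s>0}(hy^i)\langle s\rangle\,(y^{-1}hy^j)\langle s\rangle\,d\nu\Big)_{i,j<n\text{ odd}} ,
\]
up to a factor $e^{c\lambda}$. This is the expectation, in ensemble (c) with measure $s\nu$, of two half-factors of $h$, with $r=1$ and $r=y$. Proposition \ref{key}(ii) gives $\M_G(\lambda)^2\approx e^{\lambda^2q/2}$.

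\smallskip
\emph{$G=\langle\tau\rangle$.} Again $h'=h$, and all $n$ paths end freely on the axis. The form $\langle f,Eg\rangle$ is a multiple of $f(0)g(0)$, so $Q(yg)=g/2$. Since $n$ is even, \eqref{okada} gives
\[
\M_G(\lambda)^2\approx\det\Big(\tfrac12\langle F_i,[F_j/y]_+\rangle+\ell(F_i)F_j(0)\Big)_{i,j<n},\qquad F_i=hy^i,
\]
where $\ell(f)=\langle f,Q1\rangle+cf(0)$ and the constant $c$ is arbitrary.

Expand this determinant by the Cauchy--Binet formula. The terms that do not use the rank one part vanish, because $1\in hV_n$. What remains is an ensemble of kind (b) with $N=n-1$. The first factor uses all $n$ points and $r=1$. The second uses the $n-1$ ordinary points and $r=y$.

It remains to choose $c$. For $m\ge1$ we have $\ell(y\pi_m)=-\frac12\langle\pi_m,1\rangle=0$. So $\ell(\pi_{m+1})/\ell(\pi_{m-1})\to1$ by \eqref{ytri}. By parity, $\ell(\pi_{n-1})$ does not depend on $c$, and it is nonzero because $\M_G(0)\ne0$. Also $\ell(\pi_n)=c\,\pi_n(0)$, where $\pi_n(0)\ne0$ by \eqref{ytri}. Choose $c$ so that $\ell(\pi_n)=\ell(\pi_{n-1})$. Then Proposition \ref{key}(i) gives $\M_G(\lambda)^2\approx e^{\lambda^2q}$.

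\medskip
\textbf{Case 2. $G$ contains the $120^\circ$ rotation.}

Index the unit triangles of the plane by the points $x\in(\mathbb Z+\frac12)^3$ with $x_1+x_2+x_3=\frac12$ (white) or $-\frac12$ (black). Adjacent triangles differ by a coordinate vector. The long diagonals lie on the lines $x_i=0$, and the symmetries are the permutations of the coordinates and their negatives.

On finitely supported functions on $(\mathbb Z+\frac12)^3$, let $z_i$ move a basis vector by the $i$-th coordinate vector, and let $\partial_i=z_i^{-1}(x_i-\frac12)$. Then $[\partial_i,z_j]=\delta_{ij}$. Define the algebra $\W_3$ and its tame series from the $z_i$ and $\partial_i/n$, as before.

By summation by parts and averaging, $X_\phi$ is a constant plus a sum of $G$-invariant lozenge weights $\Phi_1,\Phi_2,\Phi_3$, one function for each orientation. Each $n\Phi_i$ is a polynomial in the rescaled position of the lozenge, with convergent coefficients. Extend the $\Phi_i$ to be constant in the direction $(1,1,1)$. The unweighted and weighted Kasteleyn operators are
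\[
K=z_1+z_2+z_3,\qquad K_\lambda=\sum_i z_ie^{\lambda\Phi_i}.
\]

The long diagonals cut $H_n$ into six triangles. Let $\triangle$ be the one with $x_1,x_2>0$. Its white unit triangles $w_{ij}$ have $x_1=i+\frac12$ and $x_2=j+\frac12$. The $w_{i0}$ lie along \emph{side 1}, and the $w_{0j}$ along \emph{side 2}. Let $\tau$ be the reflection in side 1, and let $\sigma$ be the reflection exchanging the two sides. We identify $\triangle'=\tau\triangle$ with $\triangle$ by means of $\tau$, and mark the objects attached to $\triangle'$ by primes.

A place on a side is \emph{occupied} if a lozenge crosses the side there. Such a lozenge gives half of its weight to each of the two triangles. The tilings of $\triangle$ are families of non-intersecting paths with steps $w_{i+1,j}\to w_{ij}$ and $w_{i+1,j}\to w_{i,j+1}$. The paths run from the set $I$ of occupied places of side 1 to the set $J$ of unoccupied places of side 2. Up to a common factor $e^{c\lambda}$, their total weight is $\det P_{I,J}$, where $P$ is the weighted path matrix. This matrix is triangular, it equals $(\binom ij)$ at $\lambda=0$, and its diagonal entries have the form $e^{c\lambda}$.

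Put $y_1=\frac12+y$ and $y_2=\frac12-y$. Let $\langle\ ,\ \rangle_i$ be the symmetric form on $V$ for which the powers of $y_i$ are orthonormal.

\begin{claim}\label{straighten}
There are real tame series $h_1,h_2,h_1',h_2'$ such that
\begin{equation}\label{hP}
h_1y_1^i=\sum_j(-1)^jP_{ij}\,h_2y_2^j,
\end{equation}
the same holds with primes, and
\begin{equation}\label{adj}
\langle h_if,h_i'g\rangle_i=\langle f,g\rangle_i\qquad(i=1,2).
\end{equation}
Moreover, $h_i'=h_i$ if $\tau\in G$; $h_2=\sigma h_1\sigma$ if $\sigma\in G$; and $h_1'=\sigma h_2\sigma$ if $\tau\sigma\in G$.
\end{claim}

\begin{proof}
We first find a tame $\Gamma$ that preserves $x_1+x_2+x_3$ and satisfies
\[
K_\lambda=\Gamma K\Gamma^{-1}.
\]
Write $\log\Gamma=\sum\lambda^kD_k$. At order $k$ we must solve $[D_k,K]=C_k$, where $C_k\in n^{-k}\W_3$ is already known. Write the elements of $\W_3$ in normal order, as polynomials in the $z_i$ and $\eta_i=\partial_i/n$. Then $[\,\cdot\,,K]=\frac1n\sum_i\partial/\partial\eta_i$. Integrating from the hyperplane $\eta_2=0$ gives a solution $D_k\in n^{1-k}\W_3\,\partial_2$. Call the resulting series $\Gamma_1$. It fixes every $w_{i0}$.

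A permutation of the coordinates acts on $\W_3$ by an automorphism. The negative of a permutation, followed by transposition, acts by an anti-automorphism, which sends each $z_i$ to some $z_j$ and $\partial_i$ to $-\partial_j$. The elements of $G$ fix $K$ and $K_\lambda$. Averaging $D_k$ over $G$ at each order, with a minus sign for the anti-automorphisms, produces a second solution $\Gamma$. It is fixed by the automorphisms in $G$ and inverted by the anti-automorphisms.

The algebra $\W_3$ preserves the functions supported in the sector $x_1,x_2>0$. On this sector, the map $\pr\colon w_{ij}\mapsto(-y_1)^i(-y_2)^j$ identifies the cokernel of $K$ with $V$. Hence $\pr\circ\,\Gamma^{-1}$ identifies the cokernel of $K_\lambda$ with $V$. Define $h_1$ and $h_2$ by
\[
h_1(-y_1)^i=e^{\lambda\Phi_2/2}\pr(\Gamma^{-1}w_{i0}),\qquad
h_2(-y_2)^j=e^{\lambda\Phi_1/2}\pr(\Gamma^{-1}w_{0j}),
\]
where $\Phi_2$ and $\Phi_1$ are evaluated at the crossing lozenge. In the cokernel of $K_\lambda$, each $w_{i+1,j}$ is a combination of $w_{ij}$ and $w_{i,j+1}$, with the negatives of the step weights as coefficients. Iterating this relation gives \eqref{hP}.

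To see that $h_1$ is tame, note that $\Gamma^{-1}w_{i0}=\Gamma^{-1}\Gamma_1w_{i0}$, and that the tame series $\Gamma^{-1}\Gamma_1$ commutes with $K$. The elements of $\W_3$ that preserve $x_1+x_2+x_3$ and commute with $K$ act on the cokernel $V$. Evaluating them on the $w_{i0}$ shows that this action is a homomorphism into $\W$. So $h_1$ is a product of two tame series. The same argument applies to $h_2$. We define $h_1'$ and $h_2'$ in the same way from $\triangle'$, with $K^t$ and $\Gamma^t$ in place of $K$ and $\Gamma^{-1}$. The symmetry statements follow from those of $\Gamma$.

It remains to prove \eqref{adj}. Let $K^{-1}$ and $K_\lambda^{-1}=\Gamma K^{-1}\Gamma^{-1}$ be the inverses expanded in powers of $z_2^{-1}$. Let $f$ be a white function supported in the sector of $\triangle$, and $g$ a black function supported in the sector of $\triangle'$. The two sectors are disjoint, so $g^tK^{-1}f$ depends only on the classes of $f$ and $g$ in the two cokernels. Evaluating it on the two rows adjacent to side 1 shows that it is the form $\langle\ ,\ \rangle_1$. On these rows, $g^tK_\lambda^{-1}f$ is the same form with the diagonal weight $e^{-\lambda\Phi_2}$. The identity
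\[
g^tK_\lambda^{-1}f=(\Gamma^tg)^tK^{-1}(\Gamma^{-1}f)
\]
is therefore \eqref{adj} for $i=1$. The case $i=2$ is the same, because the neighbor of $\triangle$ across side 2 is the image of $\triangle'$ under a $120^\circ$ rotation.
\end{proof}

We next express the two forms in the variable $s$. We have
\[
Sy_1^i=iy_1^{i-1}-(i+\tfrac12)y_1^i+(i+1)y_1^{i+1},
\]
so $S$ is symmetric for $\langle\ ,\ \rangle_1$. Also $e^{\theta S}1=(\cos\gamma\theta-\gamma^{-1}y\sin\gamma\theta)^{-1}$, where $\gamma=\sqrt3/2$. Setting $y_1=0$ gives
\[
\langle e^{\theta S}1,1\rangle_1=\frac{\gamma}{\cos(\gamma\theta-\pi/6)}=\int e^{\theta ns}\,d\nu_0 .
\]
Applying $\sigma$ gives the corresponding formula for the second form. Thus
\begin{equation}\label{Bomega}
B_\omega(f,g):=\langle f,g\rangle_1+\omega\langle f,g\rangle_2=\int f\langle s\rangle g\langle s\rangle\,d\nu_\omega .
\end{equation}

Put $F_i=h_1y_1^i$, $F_i'=h_1'y_1^i$ and $q=q(h_1,h_1')$. By \eqref{hP} and \eqref{adj}, the matrix $(B_\omega(F_i,F'_j))$ equals $1+\omega PP'^t$. Proposition \ref{key}(i) therefore gives
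\begin{equation}\label{twist}
\det(1+\omega PP'^t)\approx e^{\lambda^2q}\qquad(\omega^3=1).
\end{equation}
Gluing the six triangles by the Cauchy--Binet formula gives $\M(\lambda)\approx\det(1+(PP'^t)^3)\approx e^{3\lambda^2q}$. By Case 1, $3q=\cQ(\phi)/2$. So we must show that $\M_G(\lambda)\approx e^{3\lambda^2q/|G|}$.

The series $d=h_2^{-1}h_1$ preserves each $V_m$, and its diagonal entries have the form $e^{c\lambda}$. Hence \eqref{twist} is unaffected if $h_1$ is replaced by $h_2$ or by $h_1d^{-1/2}$, and so is the value of $q$. The same holds for $h_1'$.

Let $\varphi_k(f)$ be $(-1)^k$ times the coefficient of $y_1^k$ in $f$, and define $\bar\varphi_k(f)$ in the same way from $y_2$. Consider the matrix whose $i$-th row is
\begin{equation}\label{rows}
\big(\dots,\varphi_1(h_1^{-1}F_i),\ \varphi_0(h_1^{-1}F_i),\ \bar\varphi_0(h_2^{-1}F_i),\ \bar\varphi_1(h_2^{-1}F_i),\dots\big).
\end{equation}
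By \eqref{hP} and Laplace expansion, its maximal minor on the unoccupied places of the two sides is $\det P_{I,J}$.

\smallskip
\emph{Cyclically symmetric tilings, $|G|=3$.} Here $\M_G(\lambda)\approx\det(1+PP'^t)$, and \eqref{twist} applies.

\smallskip
\emph{Cyclically symmetric self-complementary tilings, $G=\langle\tau\sigma\rangle$.} These are the tilings of $\triangle$ with the same unoccupied set on both sides. The sum of the corresponding minors of \eqref{rows} is the Pfaffian of the form
\[
\langle h_1^{-1}f,\sigma h_2^{-1}g\rangle_1-\langle h_1^{-1}g,\sigma h_2^{-1}f\rangle_1
\]
on the vectors $F_i$. Since $h_1'=\sigma h_2\sigma$, \eqref{adj} shows that this form equals $\langle f,\sigma g\rangle_1-\langle g,\sigma f\rangle_1$, which is
\[
\int_{s>0}\big(f\langle s\rangle g\langle -s\rangle-f\langle -s\rangle g\langle s\rangle\big)\,d\nu_{-1}.
\]
De Bruijn's formula gives $\M_G(\lambda)\approx\E[\Psi_{h_1}]$ in ensemble (c) with measure $s\nu_{-1}$. We have $q=q(h_1,\sigma h_1\sigma)$, so Proposition \ref{key}(iii) gives $\M_G(\lambda)\approx e^{\lambda^2q/2}$.

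\smallskip
\emph{Cyclically symmetric transpose-complementary tilings, $\sigma\in G$ and $|G|=6$.} Whenever $\sigma\in G$, the lozenges along the bisector of $\triangle$ are forced. The tilings of the half adjacent to side 1 are families of paths from the $w_{kk}$, $0\le k<n/2$, to the unoccupied places of side 1. Their steps are $w_{i,j+1}\to w_{ij}$ and $w_{i,j+1}\to w_{i+1,j}$. As in \eqref{hP}, they are counted by the maximal minors of $(\varphi_j(h_1^{-1}E_k))$, where $E_k=\pr(\Gamma^{-1}w_{kk})$. This holds up to a common factor $\pm e^{c\lambda}$.

The vector $E_k$ is even, and $h_1^{-1}E_k$ has degree $2k$ and leading coefficient $\pm e^{c\lambda}$. The tame series $h=h_1d^{-1/2}$ commutes with $\sigma$, because $\sigma d\sigma=d^{-1}$. So the vectors $hy^{2k}$ have the same properties, and they differ from the $E_k$ by a triangular matrix with diagonal entries $\pm e^{c\lambda}$. We may therefore take $E_k=hy^{2k}$.

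Define $h'$ in the same way for $\triangle'$. Gluing the two halves along side 1 and using \eqref{adj}, we get
\[
\M_G(\lambda)\approx\det\big(\langle hy^{2i},h'y^{2j}\rangle_1\big)\approx\E[\Psi_h^+\Psi_{h'}^+]
\]
in ensemble (c) with measure $\nu_1$. Proposition \ref{key}(ii) gives $\M_G(\lambda)\approx e^{\lambda^2q/2}$.

\smallskip
The last two groups contain $\tau$. So $h_i'=h_i$, and $\M_G(\lambda)$ is a sum of maximal minors. The matrix is \eqref{rows} in the totally symmetric class, and $(\varphi_j(h_1^{-1}E_k))$ in the totally symmetric self-complementary class. Let $\widetilde\M_G(\lambda)$ be the sum of maximal minors obtained by omitting $h_1^{-1}$ and $h_2^{-1}$ from the entries of this matrix.

\begin{claim}\label{seam}
If $\widetilde\M_G(\lambda)\approx e^{\lambda^2q'}$, then $\M_G(\lambda)\approx e^{\lambda^2q'}$.
\end{claim}

\begin{proof}
Omitting the two series multiplies each row by a matrix $o$. Up to the signs $(-1)^k$, it is the matrix of $h_i$ in the basis $y_i^k$ on side $i$. If side 2 is absent, we take $o$ to be the identity there. By the Cauchy--Binet formula,
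\[
\widetilde\M_G(\lambda)\approx\E[e^{\lambda X_\phi/|G|}w(J)],
\]
where $J$ is the unoccupied set of a uniformly random invariant tiling.

By \eqref{adj}, $\log o$ is antisymmetric. An element of $\W$ lowers the exponent of $y_i^k$ only through $\partial/n$, so its lowering entries are $O(1/n)$ for bounded $k$. By antisymmetry, so are the raising entries of $\log o$. Lemma \ref{free} now applies.
\end{proof}

To compute $\widetilde\M_G$, regard polynomials as functions of $w=y_1$ for the rest of the proof. Extracting coefficients at infinity, we have
\[
\langle f,g\rangle_1=[w^{-1}]\frac{f(w)g(1/w)}w,\qquad
\langle f,g\rangle_2=[w^{-1}]\frac{f(w)g(w/(w-1))}{w-1}.
\]
Define
\[
\mathsf Af=\Big[\frac{w(w-1)}{(w+1)(w-2)}f\Big]_+ .
\]
This operator is unitriangular, and its multiplier is even in $y$. The two formulas above give
\begin{align}
\langle\mathsf Af,(1-2w)g\rangle_1&=\big\langle[\tfrac{w-1}{w+1}f]_+,\,g\big\rangle_1,\label{id1}\\
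\langle\mathsf Af,(1-2w)g\rangle_2&=\big\langle f,\,[\tfrac{w}{w-2}g]_+\big\rangle_2-2f(2)g(2),\label{id2}\\
B_1(\mathsf Af,1)&=f(-1)+f(2).\label{id3}
\end{align}
With the places ordered as in \eqref{rows}, the form $Q+E$ consists of three blocks. The block of side 1 is the right side of \eqref{id1}. The block of side 2 is the first term on the right of \eqref{id2}. The block between the two sides is $2f(-1)g(2)$.

\smallskip
\emph{Totally symmetric self-complementary tilings, $|G|=12$.} Only side 1 occurs, and $1-2w=-2y$. By \eqref{okada} and \eqref{id1},
\[
\widetilde\M_G(\lambda)^2\approx\det\big(\langle\mathsf Ahy^{2i},\,y\,hy^{2j}\rangle_1\big)_{i,j<n/2}.
\]
The first argument is even and the second is odd, so the form is integration over $s>0$ against $\nu_{-1}$. The determinant is thus the expectation of two half-factors of $h$ in ensemble (c) with measure $s\nu_{-1}$. For them, $r$ is the reciprocal of the multiplier of $\mathsf A$, and $1/y$, respectively. Proposition \ref{key}(ii) and Claim \ref{seam} give $\M_G(\lambda)\approx e^{\lambda^2q/4}$.

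\smallskip
\emph{Totally symmetric tilings, $\tau\in G$ and $|G|=6$.} Put $\mathsf Ng=(1-2w)g+2g(2)$. By \eqref{id1}--\eqref{id3}, the three blocks add up to $B_1(\mathsf Af,\mathsf Ng)$. Hence
\begin{equation}\label{TS}
\widetilde\M_G(\lambda)^2\approx\det\big(B_1(\mathsf AF_i,\mathsf NF_j)\big)_{i,j<n}.
\end{equation}
The form $\ell(f)=f(\frac12)+2f(2)$ vanishes on the image of $\mathsf N$, and $\ell(1)=3$. Border the matrix in \eqref{TS} by the vector $1$ and the form $\ell$. Andr\'eief's identity then gives an ensemble of kind (b) with $N=n$. The first factor uses the $n$ ordinary points and the reciprocal of the multiplier of $\mathsf A$. The second uses all $n+1$ points and $r=1/y$.

We must check the condition on $\ell$. Let $\mathrm{TS}_m$ and $\mathrm{CS}_m$ be the numbers of totally symmetric and cyclically symmetric plane partitions in a cube of side $m$. Let $\tilde\pi_m$ be the multiple of $\pi_m$ that is monic in $w$. At $\lambda=0$, the determinants above are exact and valid for every $m$. They give
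\[
\ell(\tilde\pi_m)=3\cdot2^{-m}\,\frac{\mathrm{TS}_m^2}{\mathrm{CS}_m},\qquad
B_1(\tilde\pi_m,\tilde\pi_m)=\frac{\mathrm{CS}_{m+1}}{\mathrm{CS}_m}.
\]
The theorems of Stembridge \cite{Stem} and Andrews \cite{And} state that
\[
\frac{\mathrm{TS}_m}{\mathrm{TS}_{m-1}}=\frac{\Gamma(3m)\Gamma(m/2)}{2^m\Gamma(2m)\Gamma(3m/2)},\qquad
\frac{\mathrm{CS}_m}{\mathrm{CS}_{m-1}}=\frac{2m-1}{3m-2}\cdot\frac{\Gamma(3m)\Gamma(m)}{\Gamma(2m)^2},
\]
where $\Gamma$ now denotes Euler's function. By Stirling's formula, $\ell(\tilde\pi_{m+1})/\ell(\tilde\pi_m)\to3\sqrt3/4$, and the ratio of consecutive squared norms tends to $27/16$. Therefore $\ell(\pi_{m+1})/\ell(\pi_m)\to1$. Proposition \ref{key}(i) and Claim \ref{seam} give $\M_G(\lambda)\approx e^{\lambda^2q/2}$.

\smallskip
All ten classes have now been treated, and Theorem \ref{main} follows. \qed

\begin{thebibliography}{99}
\bibitem{And} G. E. Andrews, Plane partitions (III): The weak Macdonald conjecture, \emph{Invent. Math.} \textbf{53} (1979), 193--225.
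\bibitem{And2} G. E. Andrews, Plane partitions V: The TSSCPP conjecture, \emph{J. Combin. Theory Ser. A} \textbf{66} (1994), 28--39.
\bibitem{AC} A. Ayyer and S. Chhita, Correlations in totally symmetric self-complementary plane partitions, \emph{Trans. London Math. Soc.} \textbf{8} (2021).
\bibitem{ACJ} A. Ayyer, S. Chhita and K. Johansson, GOE fluctuations for the maximum of the top path in alternating sign matrices, \emph{Duke Math. J.} \textbf{172} (2023).
\bibitem{BLQ} N. Berestycki, M. Lis and W. Qian, Free boundary dimers: random walk representation and scaling limit, \emph{Probab. Theory Related Fields} \textbf{186} (2023).
\bibitem{BGG} G. Borot, V. Gorin and A. Guionnet, Macroscopic asymptotics in discrete beta-ensembles and random tilings, \texttt{arXiv:2601.16377}.
\bibitem{BD} J. Breuer and M. Duits, Central limit theorems for biorthogonal ensembles and asymptotics of recurrence coefficients, \emph{J. Amer. Math. Soc.} \textbf{30} (2017), 27--66.
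\bibitem{BG} A. Bufetov and V. Gorin, Fluctuations of particle systems determined by Schur generating functions, \emph{Adv. Math.} \textbf{338} (2018), 702--781.
\bibitem{Ciu} M. Ciucu, Centrally symmetric tilings of fern-cored hexagons, \texttt{arXiv:1906.02951}.
\bibitem{CEKZ} M. Ciucu, T. Eisenk\"olbl, C. Krattenthaler and D. Zare, Enumeration of lozenge tilings of hexagons with a central triangular hole, \emph{J. Combin. Theory Ser. A} \textbf{95} (2001), 251--334.
\bibitem{Dui} M. Duits, On global fluctuations for non-colliding processes, \emph{Ann. Probab.} \textbf{46} (2018), 1279--1350.
\bibitem{Hua} J. Huang, Height fluctuation for lozenge tilings of polygons, \texttt{arXiv:2609.04789}.
\bibitem{KLS} R. Koekoek, P. A. Lesky and R. F. Swarttouw, \emph{Hypergeometric Orthogonal Polynomials and Their $q$-Analogues}, Springer, 2010.
\bibitem{KKZ} C. Koutschan, M. Kauers and D. Zeilberger, Proof of George Andrews's and David Robbins's $q$-TSPP conjecture, \emph{Proc. Natl. Acad. Sci. USA} \textbf{108} (2011), 2196--2199.
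\bibitem{Kup} G. Kuperberg, Symmetries of plane partitions and the permanent-determinant method, \emph{J. Combin. Theory Ser. A} \textbf{68} (1994), 115--151.
\bibitem{Kup2} G. Kuperberg, Four symmetry classes of plane partitions under one roof, \emph{J. Combin. Theory Ser. A} \textbf{75} (1996), 295--315.
\bibitem{Lai} T. Lai, A shuffling theorem for centrally symmetric tilings, \texttt{arXiv:1906.03759}.
\bibitem{Mac} P. A. MacMahon, \emph{Combinatory Analysis}, Vol. 2, Cambridge University Press, 1916.
\bibitem{Oka} S. Okada, On the generating functions for certain classes of plane partitions, \emph{J. Combin. Theory Ser. A} \textbf{51} (1989), 1--23.
\bibitem{Oko} A. Okounkov, Noncommutative geometry of random surfaces, \texttt{arXiv:0907.2322}.
\bibitem{Pan} G. Panova, Lozenge tilings with free boundaries, \emph{Lett. Math. Phys.} \textbf{105} (2015), 1551--1586.
\bibitem{Pet} L. Petrov, Asymptotics of uniformly random lozenge tilings of polygons. Gaussian free field, \emph{Ann. Probab.} \textbf{43} (2015), 1--43.
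\bibitem{Ros} H. Rosengren, Selberg integrals, Askey--Wilson polynomials and lozenge tilings of a hexagon with a triangular hole, \emph{J. Combin. Theory Ser. A} \textbf{138} (2016), 29--59.
\bibitem{Stanley} R. P. Stanley, Symmetries of plane partitions, \emph{J. Combin. Theory Ser. A} \textbf{43} (1986), 103--113.
\bibitem{Stem0} J. R. Stembridge, Nonintersecting paths, Pfaffians, and plane partitions, \emph{Adv. Math.} \textbf{83} (1990), 96--131.
\bibitem{Stem} J. R. Stembridge, The enumeration of totally symmetric plane partitions, \emph{Adv. Math.} \textbf{111} (1995), 227--243.
\end{thebibliography}
\end{document}
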